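# Time-Fractional KdV Equation: Admissible Initial Data, Convergent Iteration and Exact Solitary Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-fractional KdV equation that El-Wakil, Abulwafa, Zahran and Mahmoud derived from a fractional action contains both the left and the right Riemann–Liouville derivative of order $\alpha\in(0,1)$. They treated it by a formal iteration after dropping the right derivative. Here the full equation is solved. On a time interval or a half-line, every solution bounded in $H^1$ is shown to vanish, so the initial value problem considered until now has no solution. For $\alpha\le 1/3$ there is no nonzero solution even in $L^3(0,T;H^1)$. For $\alpha>3/7$ the problem becomes locally well posed when $\lim_{t\to0}t^{(1-\alpha)/2}u$ is prescribed, and a modified iteration converges geometrically to the solution. On the whole time axis, exact solitary waves exist for every $\alpha$. They have zero mass and algebraic tails, and they tend to the KdV soliton as $\alpha\to1$.

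**Keywords:** Riesz fractional derivative; Euler–Lagrange equation; fractional KdV equation; variational-iteration method; well-posedness; solitary wave.

**PACS:** 05.45.Yv, 02.30.Jr

## 1. Introduction

Lagrangians with fractional derivatives were introduced into mechanics to describe friction and memory [1, 2]. Varying such a Lagrangian turns a left derivative into a right one. The equation of motion therefore involves the future as well as the past, and it is not evident which initial data it admits.

El-Wakil, Abulwafa, Zahran and Mahmoud [3] applied this procedure to the Korteweg–de Vries (KdV) equation. They then set the right derivative to zero and computed four steps of He's variational-iteration method (VIM) [4], starting from a $\operatorname{sech}^2$ profile. From the plots they concluded that a solitary wave persists, with a shape depending on the fractional order. The same scheme has since been used for plasma waves [5] and for generalized KdV equations [6]. These calculations are formal, and I know of no existence or uniqueness theorem for the two-sided equation.

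The rigorous results on time-fractional dispersive equations in [7, 8] concern one-sided derivatives. Linear ordinary equations with both derivatives have been solved by Fredholm, fixed-point and Mellin methods [9, 10]. Integration by parts formulas with weighted boundary values are known for the fractional Laplacian [11] and for non-symmetric stable operators [12]; the identities of Section 2 are analogues for a purely antisymmetric operator. The other borrowed tools are the Möbius covariance of Riesz kernels [13], Kato's smoothing multiplier [14], and norms summed over unit intervals [15]. The solitary waves are obtained by adapting standard variational and decay arguments [16–19].

Section 2 proves the nonexistence theorem and identifies the admissible initial data. Section 3 sets up the iteration and its estimates. Section 4 constructs the solutions, first on a finite interval and then on the whole time axis. Section 5 compares the results with those of [3].

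## 2. The time-fractional KdV equation

The Euler–Lagrange equation [3, Eq. (17)] is

$$\Lambda u+Auu_x+Bu_{xxx}=0,\qquad x\in\mathbb R,\quad 0<t<T,\tag{1}$$

where $AB\ne0$ and

$$\Lambda u=\tfrac12\left({}_0D_t^\alpha-{}_tD_T^\alpha\right)u=\frac1{2\Gamma(1-\alpha)}\,\partial_t\int_0^T\frac{u(s)\,ds}{|t-s|^{\alpha}}.$$

Rescaling $x$ by $B^{1/3}$ and $u$ by $B^{1/3}/A$ gives $A=B=1$, which is assumed until Section 5. Extend $u$ by zero outside the time interval. For smooth functions,

$$\Lambda u(t)=c_\alpha\int_0^\infty\frac{u(t+r)-u(t-r)}{r^{1+\alpha}}\,dr,\qquad c_\alpha=\frac{\alpha}{2\Gamma(1-\alpha)}.\tag{2}$$

This is the Fourier multiplier $i\sin(\pi\alpha/2)\operatorname{sgn}(\omega)|\omega|^\alpha$. Formula (2), extended by duality, also defines $\Lambda$ on unbounded time intervals.

Solutions are real and satisfy (1) in the sense of distributions. Throughout,

$$a=\frac{1-\alpha}2,\qquad \gamma=1-3a=\frac{3\alpha-1}2 .$$

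### 2.1 Nonexistence of bounded solutions

**Theorem 1.** *Let $0<\alpha<1$, and let $u\in L^3_{\rm loc}((0,T);H^1(\mathbb R))$ solve (1). Suppose that either $T<\infty$ and $u\in L^{1/a}(0,T;L^2)$, or $T=\infty$ and $u\in L^\infty(0,\infty;L^2)$. Then $u=0$.*

*In particular, every solution bounded in $H^1$ is zero. If $\alpha\le1/3$ and $T<\infty$, every solution in $L^3(0,T;H^1)$ is zero.*

*Proof.* Let $\langle\cdot,\cdot\rangle$ be the $L^2_x$ product, and set

$$Q_\psi(u)=\iint\frac{\psi(t)-\psi(s)}{t-s}\,\frac{\langle u(t),u(s)\rangle}{|t-s|^\alpha}\,dt\,ds .$$

Suppose that $\psi$ is supported in an interval $I$ of length $2r$, with $|\psi|+r|\psi'|\lesssim1$. The kernel is bounded by $\min(r^{-1}|t-s|^{-\alpha},|t-s|^{-1-\alpha})$, whose integral in $s$ is $O(r^{-\alpha})$. The inequalities of Hölder and Young give, for $p\ge2$,

$$|Q_\psi(u)|\lesssim r^{1-\alpha-2/p}\,\|u\|_{L^p(I;L^2)}\|u\|_{L^p(\mathbb R;L^2)}.\tag{3}$$

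Let $\psi\in C_c^\infty(0,T)$, and let $w=Ju$ be a mollification of $u$ in $(x,t)$. Symmetrizing (2) gives

$$\int\psi\,\langle w,\Lambda w\rangle\,dt=-\frac{c_\alpha}2Q_\psi(w).\tag{4}$$

On the support of $\psi$, equation (1) gives $\langle w,\Lambda w\rangle=\frac12\langle w_x,J(u^2)\rangle$. As the mollification is removed, this tends to $\frac12\langle u_x,u^2\rangle=0$ in $L^1_t$. Also $Q_\psi(w)\to Q_\psi(u)$, by the bound (3) or, when $T=\infty$, by dominated convergence. Hence $Q_\psi(u)=0$.

Now take $\psi_0=-1/(1+t)$ and cut it off within distance $2r$ of each finite endpoint. By (3), with $p=1/a$ or $p=\infty$, the resulting change in $Q$ tends to zero with $r$.

If $T=\infty$, cut off also at $t\sim L$. The discarded part of $\psi_0$ is Lipschitz in the variable $1/(1+t)$, uniformly in $L$. Its kernel is therefore dominated by the integrable function $(1+t)^{-1}(1+s)^{-1}|t-s|^{-\alpha}$, and it tends to zero pointwise as $L\to\infty$. In both cases,

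$$0=Q_{\psi_0}(u)=\iint|t-s|^{-\alpha}\Big\langle\frac{u(t)}{1+t},\frac{u(s)}{1+s}\Big\rangle dt\,ds.$$

The kernel $|t|^{-\alpha}$ is a positive superposition of the strictly positive definite kernels $e^{-\lambda|t|}$. Thus $u=0$. The last assertion follows because $1/a\le3$ when $\alpha\le1/3$. ∎

### 2.2 The admissible initial data

Theorem 1 excludes every singularity $t^{-b}$ with $b<a$, so we factor out $t^{-a}$. Let $T<\infty$ and $\alpha>1/3$. Rescale time to $0<t<1$, and put

$$\theta=t(1-t),\qquad\tau=\log\frac t{1-t}.$$

Then $dt=\theta\,d\tau$, $\theta\le e^{-|\tau|}\le4\theta$, and $t-t'=2\sqrt{\theta\theta'}\sinh\frac{\tau-\tau'}2$. Substitution in (2) gives

$$\Lambda(\theta^{-a}v)=\theta^{a-1}Mv,\qquad Mv(\tau)=c_\alpha\int_0^\infty\frac{v(\tau+r)-v(\tau-r)}{(2\sinh(r/2))^{1+\alpha}}\,dr.$$

Hence $u=(T\theta)^{-a}v$ solves (1) exactly when

$$Mv+\theta^\gamma\left(\varepsilon\theta^av_{xxx}+\delta vv_x\right)=0,\qquad\varepsilon=T^\alpha,\quad\delta=T^\gamma.\tag{5}$$

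The operator $M$ is a convolution. For $|\operatorname{Re}\zeta|<1-a$, the Beta integral and the reflection formula give $Me^{\zeta\tau}=\mu(\zeta)e^{\zeta\tau}$, where

$$\mu(\zeta)=\frac{\cos\pi a}{\pi}\,\sin(\pi\zeta)\,\Gamma(1-a+\zeta)\,\Gamma(1-a-\zeta).\tag{6}$$

Put $\kappa=\mu'(0)=\cos(\pi a)\Gamma(1-a)^2$. The odd function $1/\mu$ has simple poles at the integers. Its residue at $\pm n$ is $d_n/\kappa$, where $d_n=(a)_n/(1-a)_n=O(n^{-\alpha})$. By Stirling's formula it is $O(|\zeta|^{-\alpha})$ on the circles $|\zeta|=n+\frac12$. Its partial fraction expansion therefore shows that, for $0<\operatorname{Re}\zeta<1$, it is the two-sided Laplace transform of

$$g=\kappa^{-1}\mathbf 1_{\tau>0}+g_1,\qquad g_1(\tau)=\kappa^{-1}\operatorname{sgn}\tau\sum_{n\ge1}d_ne^{-n|\tau|}.\tag{7}$$

Thus $g$ is a fundamental solution of $M$. The function $g_1$ is $O(|\tau|^{\alpha-1})$ near zero and $O(e^{-|\tau|})$ at infinity. So $g_1\in L^1\cap L^{3/2}$, and $\hat g_1(\sigma)=O((1+|\sigma|)^{-\alpha})$.

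Let $d\nu=\theta^\gamma d\tau$ and $\mathcal H=L^2(\nu)$, with norm $\|\cdot\|$. For $N\in\mathcal H$, put $h=\theta^\gamma N\in L^1\cap L^2$ and

$$SN=g*h=\kappa^{-1}\int_{-\infty}^\tau h+g_1*h.\tag{8}$$

By Young's inequality the maps

$$S:\mathcal H\to L^3(\nu),\qquad S:L^3(\nu)\to C[0,1]\tag{9}$$

are bounded. In the second case $SN$ vanishes at $t=0$.

Let $\mathcal D$ be the set of $v\in L^2(d\tau)+L^\infty$ such that $Mv=\theta^\gamma N$ for some $N\in\mathcal H$. The symbol $\mu(i\sigma)$ vanishes only at $\sigma=0$, so the elements of $\mathcal D$ are exactly the functions $v=v_-+SN$ with $v_-$ constant. Put $v_+=v_-+\kappa^{-1}\int h$. The endpoint values $v_\pm$ are characterized by $v-v_\pm\in L^2$ near $\pm\infty$.

Since $g(\tau)+g(-\tau)=1/\kappa$, any $v,w\in\mathcal D$ satisfy

$$\int(\bar v\,Mw+w\,M\bar v)\,d\tau=\kappa(\bar v_+w_+-\bar v_-w_-).\tag{10}$$

The formula for $t-t'$ gives

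$$M(tv)=tMv+c_\alpha\sqrt\theta\;q*(\sqrt\theta v),\qquad q=|2\sinh(\tau/2)|^{-\alpha}\in L^1.$$

In particular $tv\in\mathcal D$. Taking $w=(1-t)v$ in (10) yields

$$2\operatorname{Re}\int(1-t)\,\bar v\,Mv\,d\tau=c_\alpha\int\sqrt\theta\,\bar v\;q*(\sqrt\theta v)\,d\tau-\kappa|v_-|^2.\tag{11}$$

We can now prescribe $v(x,0)=f(x)$. The problem becomes

$$v=f-S\left(\varepsilon\theta^av_{xxx}+\delta vv_x\right).\tag{12}$$

## 3. Variational-Iteration Method

In the VIM of [3], only the time derivative is inverted, so every step loses three derivatives in $x$. Here the dispersion and the transport term are inverted with it. Let $J_n$ be convolution in $x$ with a smooth, even, nonnegative mollifier of radius $2^{-n}$. The iteration is

$$v_0=f,\qquad v_{n+1}=f-S\left(\varepsilon\theta^a\partial_x^3v_{n+1}+\delta\,v_nJ_n\partial_xv_{n+1}\right).\tag{13}$$

We use the norms

$$\|z\|_{X^m}=\sum_{j\le m}\int\operatorname*{ess\,sup}_\tau|\partial_x^jz|\,dx,$$

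$$\|z\|_Y=\sup_{x_0}\|z\|_{L^2((x_0,x_0+1);\mathcal H)},\qquad \|z\|_{Y_1}=\sum_{j\in\mathbb Z}\|z\|_{L^2((j,j+1);\mathcal H)}.$$

Convolution in $x$ with an integrable kernel is bounded on $Y$. The Sobolev inequality on unit intervals gives

$$\|Vz\|_{L^1(\mathbb R;\mathcal H)}\le\|Vz\|_{Y_1}\lesssim\|V\|_{X^1}\|z\|_Y.\tag{14}$$

Put $\ell=\varepsilon^{1/3}$, and assume $\varepsilon\le1$. Implied constants depend only on $\alpha$ and the orders of differentiation, unless stated otherwise.

**Lemma 1.** *Let $\alpha>1/3$. There is an integer $d$ such that the equation $z=f+S(N-\varepsilon\theta^az_{xxx})$ has a unique solution $z=G(f,N)$ with*

$$\|z\|_{W^{m,1}(\mathcal H)}\lesssim\|f\|_{W^{m+d,1}}+\|N\|_{W^{m+d,1}(\mathcal H)},\qquad m\ge4,\tag{15}$$

*whenever the right side is finite.*

*Proof.* Let $\lambda$ be imaginary, and let $y=SN_1$ with $N_1=N-\lambda\theta^ay$. The term with $\lambda$ contributes nothing to the left side of (11). Moreover $q=e^{-\alpha|\tau|/2}(1-e^{-|\tau|})^{-\alpha}$ is a positive combination of decaying exponentials in $|\tau|$, so $\hat q(\sigma)\gtrsim(1+\sigma^2)^{-1}$. Thus (11) and (8) give, respectively,

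$$\|\sqrt\theta y\|_{H^{-1}_\tau}^2\lesssim\|y\|\,\|N\|,\qquad \|\sqrt\theta y\|_{H^\alpha_\tau}+\|\theta^{\gamma/4}y\|_{L^2_\tau}\lesssim\|N_1\|.$$

Interpolate to bound $\sqrt\theta y$ in $L^2_\tau$, and then apply Hölder's inequality between the weights $\theta^{1/2}$ and $\theta^{\gamma/4}$. For some $\beta\in(0,1)$ this gives

$$\|y\|\lesssim(\|y\|\,\|N\|)^{\beta/2}\,(\|N\|+|\lambda|\,\|y\|)^{1-\beta}.$$

Distinguishing whether or not $\|y\|\ge\|N\|$, we obtain $\|y\|\lesssim(1+|\lambda|)^{2/\beta}\|N\|$.

If $v+\lambda S\theta^av=F$, then $y=v-F$ has the form above with $N=-\lambda\theta^aF$. So $\|v\|$ is at most $\|F\|$ times a polynomial in $|\lambda|$. By the method of continuity from $\lambda=0$, the inverse $(I+\lambda S\theta^a)^{-1}$ exists and obeys the same bound.

Set $\lambda=-i\varepsilon\xi^3$. The inverse and its first two $\xi$-derivatives grow polynomially in $\xi$, uniformly in $\varepsilon\le1$. For a large even $d$, its product with $(1+\xi^2)^{-d/2}$ is therefore the Fourier transform of a kernel of operator norm $O((1+x^2)^{-1})$. This proves (15). ∎

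The loss of $d$ derivatives will be compensated by local smoothing. That requires control near $\theta=0$, which comes from a Hardy-type inequality.

**Lemma 2.** *Let $\alpha>1/3$, $y\in\mathcal D$ and $My=\theta^\gamma(\theta^{a/2}N_1+N_2)$ with $N_1,N_2\in\mathcal H$. For $0<r\le1$,*

$$\|y\|\lesssim r^{-a/2}\|\theta^{a/2}y\|+r^{\alpha-a/2}\|N_1\|+r^\gamma\|N_2\|.\tag{16}$$

*Proof.* For $|\tau|\le|\log r|$ we have $\theta\ge r/4$, and the first term suffices. By reflection in $\tau$, it remains to treat $\Omega=\{\tau<\log r\}$.

Write $y=y_-+y_1+y_2$, where $y_1=S(\theta^{a/2}N_1)$ and $y_2=SN_2$. Since $e^{-p\tau}g\in L^1$ for $0<p<1$, Young's inequality gives

$$\|e^{-\alpha\tau/2}y_1\|_{L^2_\tau}\lesssim\|N_1\|,\qquad\|e^{-\gamma\tau/2}y_2\|_{L^2_\tau}\lesssim\|N_2\|.$$

Hence $\|\mathbf 1_\Omega y_1\|$ and $\|\mathbf 1_\Omega y_2\|$ are bounded by the last two terms of (16). Since $y_-$ is constant,

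$$\|\mathbf 1_\Omega y_-\|\lesssim r^{-a/2}\|\mathbf 1_\Omega\theta^{a/2}y_-\|\le r^{-a/2}\|\theta^{a/2}y\|+\|\mathbf 1_\Omega(y_1+y_2)\|.\qquad∎$$

**Lemma 3.** *Let $\alpha>3/7$. There is $c_1>0$ with the following property. Let $V$ be real, with $\|V\|_{X^2}\le R$ and $\varepsilon+\delta R/\ell\le c_1$. Let $J$ be the identity or one of the $J_n$. If a real function $z\in W^{4,1}(\mathcal H)$ satisfies*

$$z=z_0+S(N-\varepsilon\theta^az_{xxx}-\delta VJz_x),$$

*then*

$$\|z\|_Y\lesssim\ell^{-1/2}\|z_0\|_{L^2}+\ell^{-1}\|N\|_{Y_1}.\tag{17}$$

*Proof.* Put $D=\|\theta^{a/2}z_x\|_Y$. Let $w(x)$ be any translate of a fixed nonnegative, nondecreasing function with $w'\in C_c^\infty$ and $w'\ge1$ on a unit interval. Multiply the equation for $Mz$ by $wz$ and integrate. By (10),

$$\iint wz\,Mz\,d\tau\,dx\ge-\frac\kappa2\int wz_0^2\,dx.$$

The dispersive term is computed from $\int wzz_{xxx}=\frac32\int w'z_x^2-\frac12\int w'''z^2$.

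Put $W=wV$. If $J=I$, the transport term is $-\frac12\int W_xz^2$. If $J$ has kernel $\rho$, it is

$$\tfrac12\iint\big(W(x)-W(y)\big)\rho'(x-y)z(x)z(y)\,dx\,dy,$$

and $\int|x\rho'(x)|\,dx$ does not depend on the radius. In both cases its integral in $\nu$ is $O(R\|z\|_Y^2)$. Taking the supremum over translates of $w$ gives

$$\varepsilon D^2\lesssim\|z_0\|_{L^2}^2+(\varepsilon+\delta R)\|z\|_Y^2+\|N\|_{Y_1}\|z\|_Y.\tag{18}$$

Next decompose $z=\sum_{j\ge0}P_jz$ by smooth Fourier cutoffs in $x$. Here $P_0$ selects $|\xi|\lesssim1/\ell$, and $P_j$ selects $|\xi|\sim2^j/\ell$. Writing $VJz_x=(VJz)_x-V_xJz$, we have

$$\|P_j(VJz_x)\|_Y\lesssim2^j\ell^{-1}R\|z\|_Y,\qquad\varepsilon\|\theta^{a/2}P_jz_{xxx}\|_Y\lesssim4^j\ell D.$$

For $j\ge1$ we also have $\|\theta^{a/2}P_jz\|_Y\lesssim2^{-j}\ell D$.

Set $E=\ell D+\|N\|_Y+(\delta R/\ell)\|z\|_Y$. The boundedness of $S$ gives $\|P_0z\|_Y\lesssim\|z_0\|_{L^2}+E$. For $j\ge1$, apply Lemma 2 to $P_jz$ at each $x$, with $r=2^{-3j/\alpha}$. The exponents satisfy

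$$1-\frac{3a}{2\alpha}=\varrho,\qquad\frac{3\gamma}\alpha-1=2\varrho,\qquad\text{where }\varrho=\frac{7\alpha-3}{4\alpha}>0.$$

Hence $\|P_jz\|_Y\lesssim2^{-\varrho j}E$, and summation gives $\|z\|_Y\lesssim\|z_0\|_{L^2}+E$.

Square this inequality and use (18) to bound $\ell^2D^2=\varepsilon D^2/\ell$. For small $c_1$ the terms in $\|z\|_Y^2$ are absorbed, and (17) follows. ∎

## 4. Time-fractional KdV equation Solution

### 4.1 Finite time interval

**Theorem 2.** *Let $3/7<\alpha<1$ and $m\ge d+9$. There are $c_0,C_0>0$ with the following property. Let $f$ be real, with $f$ and all its derivatives integrable. Put $R=C_0\|f\|_{W^{2m-1,1}}$, and assume*

$$T^\alpha+T^{(7\alpha-3)/6}R\le c_0.\tag{19}$$

*Then the iteration (13) is well defined and has a limit $v$, with $\|v_n-v\|_Y\lesssim2^{-n}R$. In the original time variable, $v$ is continuous on $\mathbb R\times[0,T]$, and*

$$u(x,t)=\Big(\frac{t(T-t)}T\Big)^{-a}v(x,t),\qquad v(x,0)=f(x),\tag{20}$$

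*is a solution of (1) in $L^3(0,T;H^1)$. It is the only solution of the form (20) with $v$ continuous and $\|v\|_{X^m}\le R$. The map $f\mapsto v$ is Lipschitz from the $L^2$ norm to the $Y$ norm. Moreover,*

$$\int v(x,t)\,dx=\int f\,dx,\qquad\|v(\cdot,T)\|_{L^2}=\|f\|_{L^2}.\tag{21}$$

*Proof.* Condition (19) says that $\varepsilon+\delta R/\ell\le c_0$. Put $s=2m-2$ and

$$[v]=\|v\|_{X^m}+\ell^{1/2}\sum_{j\le s}\|\partial_x^jv\|_Y.$$

We show inductively that $v_n$ lies in every $X^j$ and that $[v_n]\le R$. This holds for $n=0$ if $C_0$ is large. Write $V=v_n$ and $J=J_n$.

*Step 1: the next iterate exists.* Define $\mathcal Kz=\delta G(0,VJz_x)$. By (14) and (15), $\mathcal K$ maps $Y$ boundedly into every $W^{j,1}(\mathcal H)$, with bounds that may depend on $n$.

Suppose that $z+\lambda\mathcal Kz=F$ with $0\le\lambda\le1$. Then $z-F$ satisfies the equation of Lemma 3 with coefficient $\lambda V$, datum zero and $N=-\lambda\delta VJF_x$. Hence $\|z\|_Y\le C\|F\|_Y$, with $C$ independent of $\lambda$. The method of continuity shows that $I+\mathcal K$ is invertible on $Y$.

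Thus $v=v_{n+1}=(I+\mathcal K)^{-1}G(f,0)$ exists and lies in every $W^{j,1}(\mathcal H)$. Using (9) twice in (13) places it in every $X^j$.

*Step 2: the bound is preserved.* If $i,j\le s$ and $i+j\le2m-1$, then one of $i,j$ is at most $m-1$. By (14),

$$\|\partial_x^iV\,J\partial_x^jv\|_{Y_1}\lesssim\ell^{-1/2}R\,[v].\tag{22}$$

Put $\Theta=\|f\|_{W^{2m-1,1}}+(\delta R/\ell)[v]$. For $j\le s$, apply Lemma 3 to $\partial_x^jv$, with

$$N=-\delta\sum_{i=1}^j\binom ji\partial_x^iV\,J\partial_x^{j+1-i}v.$$

By (22), this gives $\ell^{1/2}\|\partial_x^jv\|_Y\lesssim\Theta$.

Inequality (22) also gives $\delta\|VJv_x\|_{W^{s-1,1}(\mathcal H)}\lesssim\Theta$. Since $s-1-d\ge m+6$, Lemma 1 yields $\|v\|_{W^{m+6,1}(\mathcal H)}\lesssim\Theta$. The first map in (9), used in (13), then yields $\|v\|_{W^{m+3,1}(L^3(\nu))}\lesssim\Theta$. The second map yields

$$\|v\|_{X^m}\lesssim\|f\|_{W^{m,1}}+(\varepsilon+\delta R)\|v\|_{W^{m+3,1}(L^3(\nu))}\lesssim\Theta.$$

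Altogether $[v]\le C\Theta$, with $C$ independent of $n$ and $T$. Choosing $C_0\ge2C$ and $c_0\le1/(2C)$ gives $[v]\le R$.

*Step 3: convergence.* For $n\ge1$, the difference $w_n=v_{n+1}-v_n$ satisfies the equation of Lemma 3 with $V=v_n$, $J=J_n$, datum zero and

$$N=-\delta\big(w_{n-1}J_n\partial_xv_n+v_{n-1}(J_n-J_{n-1})\partial_xv_n\big).$$

By (14), $\|N\|_{Y_1}\lesssim\delta R(\|w_{n-1}\|_Y+2^{-n}R)$. For small $c_0$ we obtain

$$\|w_n\|_Y\le\tfrac14\left(\|w_{n-1}\|_Y+2^{-n}R\right),$$

and therefore $\|w_n\|_Y\lesssim2^{-n}R$.

By interpolation with the bound $[v_n]\le R$, all $x$-derivatives of order less than $s$ converge in $Y$. The limit satisfies (12), and Fatou's lemma gives $\|v\|_{X^m}\le R$. By (9) and (12), $v\in W^{m-3,1}(\mathbb R;C[0,1])$ and $v(x,0)=f(x)$. Since $a<1/3$, the function $u$ belongs to $L^3(0,T;H^1)$.

*Step 4: uniqueness and conservation.* Any solution $\tilde v$ in the stated class, with datum $\tilde f$, satisfies the corresponding equation (12), by the description of $\mathcal D$. Apply Lemma 3 to $z=v-\tilde v$, with $V=v$, $J=I$ and $N=-\delta z\tilde v_x$. After absorbing the term in $N$, we get

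$$\|z\|_Y\lesssim\ell^{-1/2}\|f-\tilde f\|_{L^2}.$$

This proves uniqueness and the Lipschitz bound. Integrating (12) in $x$ gives the first identity in (21). The second follows from (10), because (5) implies $\int vMv\,dx=0$. ∎

### 4.2 Whole time axis

Let $t$ now range over $\mathbb R$, and put $u=2k^2\Phi(k(x-ct))$ with $c\ne0$ and $k^{3-\alpha}=|c|^\alpha\sin(\pi\alpha/2)$. For $\Phi\in H^1$, the Fourier symbol of $\Lambda$ reduces (1) to

$$(\xi^2\pm|\xi|^{\alpha-1})\hat\Phi=\widehat{\Phi^2},\qquad\pm=\operatorname{sgn}c.\tag{23}$$

Iterating (23) at high frequencies shows that $\Phi\in H^j$ for all $j$.

**Theorem 3.** *Let $0<\alpha<1$. Equation (1) on $\mathbb R^2$ has a nonzero travelling wave with speed $c$ and profile in $H^1\cap L^1$ if and only if $c>0$. Every $H^1$ solution of (23) with the plus sign satisfies*

$$\int\Phi\,dx=0,\qquad\lim_{|x|\to\infty}|x|^{2-\alpha}\Phi(x)=-\frac{\Gamma(2-\alpha)\cos(\pi\alpha/2)}\pi\int\Phi^2dx.\tag{24}$$

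*The ground states $\Phi_\alpha$ constructed below, centred at a maximum point, converge in $H^1$ to $\frac32\operatorname{sech}^2(x/2)$ as $\alpha\to1$.*

*Proof. Existence.* For $0<\alpha\le1$ put

$$p_\alpha=\xi^2+|\xi|^{\alpha-1},\qquad\|F\|_\alpha^2=\frac1{2\pi}\int p_\alpha|\hat F|^2d\xi,\qquad b_\alpha=\sup_{\|F\|_\alpha=1}\int F^3dx.$$

We have $p_\alpha\ge\alpha(1+\xi^2)$. This is clear for $|\xi|\le1$, and for $|\xi|\ge1$ it follows from $|\xi|^{\alpha-1}\ge1-(1-\alpha)\xi^2$. Hence $0<b_\alpha<\infty$.

Take a maximizing sequence $F_n$, translated so that each maximum is at the origin. Since $\int F_n^3\le F_n(0)/\alpha$, a subsequence converges weakly to a function $F$ with $F(0)>0$. With $r_n=F_n-F$,

$$\|r_n\|_\alpha^2\to1-\|F\|_\alpha^2,\qquad\int F_n^3=\int F^3+\int r_n^3+o(1).$$

Therefore $1\le\|F\|_\alpha^3+(1-\|F\|_\alpha^2)^{3/2}$, which forces $\|F\|_\alpha=1$. The convergence is thus strong, and $F$ is a maximizer. Its Euler–Lagrange equation shows that the ground state $\Phi_\alpha=F/b_\alpha$ solves (23) with the plus sign.

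*Tails.* We have $\Phi=\mathcal G*\Phi^2$, where

$$\mathcal G(x)=\frac1\pi\operatorname{Re}\int_0^\infty\frac{e^{i\xi|x|}\xi^{1-\alpha}}{1+\xi^{3-\alpha}}\,d\xi.$$

There are no poles in the sector $0\le\arg\xi\le\pi/4$, so the contour can be rotated to its upper edge. Dominated convergence then gives

$$|x|^{2-\alpha}\mathcal G(x)\to-\pi^{-1}\Gamma(2-\alpha)\cos(\pi\alpha/2).$$

Since $\mathcal G$ is also bounded, it is integrable, and $\int\mathcal G=\hat{\mathcal G}(0)=0$. Thus $\Phi\in L^1$ and $\int\Phi=0$.

Let $w_L=\min((1+|x|)^{2-\alpha},L)$. Then $|\mathcal G|*w_L^{-1}\lesssim w_L^{-1}$, uniformly in $L\ge1$. Splitting the convolution at $|y|=r$ gives

$$\|w_L\Phi\|_\infty\le C_r+C\sup_{|y|>r}|\Phi(y)|\;\|w_L\Phi\|_\infty.$$

Take $r$ large and let $L\to\infty$. This gives $|\Phi|\lesssim(1+|x|)^{\alpha-2}$. In $\mathcal G*\Phi^2$, the region $|y|>|x|/2$ then contributes $O(|x|^{2\alpha-4})$. Dominated convergence on the remaining region proves (24).

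*The limit $\alpha\to1$.* For $\alpha=1$, every maximizer centred at its maximum equals $Q/b_1$ with $Q=\frac32\operatorname{sech}^2(x/2)$. Indeed, the nonzero $H^1$ solutions of $-Q''+Q=Q^2$ are the translates of this function. Testing with $Q$ gives $\liminf b_\alpha\ge b_1$.

The maximizers $F_\alpha$ satisfy $b_\alpha\le b_1\|F_\alpha\|_{H^1}^3$ and $\|F_\alpha\|_{H^1}\le\alpha^{-1/2}$. Hence $b_\alpha\to b_1$ and $\|F_\alpha\|_{H^1}\to1$. After normalization they form a maximizing family for $b_1$, and the compactness argument above gives $\Phi_\alpha\to Q$.

*Necessity of $c>0$.* If $c=0$, the profile satisfies $\varphi''=-\varphi^2/2$. It is then concave and in $H^1$, so it is zero.

If $c\ne0$, put $I_1=\int\Phi'^2$ and $I_2=\frac1{2\pi}\int|\xi|^{\alpha-1}|\hat\Phi|^2$. Pairing (23) with $\Phi$ gives $I_1\pm I_2=\int\Phi^3$. Differentiating (23) gives

$$\pm\frac{\Lambda_x\Phi}{\sin(\pi\alpha/2)}=\Phi'''+2\Phi\Phi'.$$

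Multiply by $x\chi(x/L)\Phi$, where $\chi$ is a cutoff equal to one near the origin, and use (4) in the variable $x$. Since $\Phi\in L^1\cap L^\infty$, we may let $L\to\infty$, obtaining

$$\mp\tfrac\alpha2I_2=\tfrac32I_1-\tfrac23\int\Phi^3.$$

Hence $5I_1=\pm(4-3\alpha)I_2$. For $\Phi\neq0$ this requires the plus sign. ∎

## 5. Results and Discussion

The problem posed in [3], namely equation (1) with $u(x,0)=A_0\operatorname{sech}^2(cx)$, has no solution bounded in $H^1$. This holds for every $\alpha\in(0,1)$ and every length of the time interval. The right derivative therefore cannot be neglected: the iterates computed without it do not approximate such a solution.

The same profile is admissible as the weighted datum $f=\lim_{t\to0}t^{(1-\alpha)/2}u$. Of the fractional orders used in [3], Theorem 2 solves this problem on short intervals for $\alpha=3/4$ and $1/2$. For $\alpha=1/3$ and $1/4$, Theorem 1 excludes all nonzero solutions in $L^3(0,T;H^1)$. The scaling $u\mapsto\lambda^2u(\lambda x,\lambda^{3/\alpha}t)$ extends Theorem 2 to any given finite $T$, for small data.

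The short-time behaviour also differs from the series in $t^\alpha$ found in [3]. Multiply $v-f$ in (12) by $e^{-\gamma\tau}$ and let $\tau\to-\infty$. Since $e^{-\gamma\tau}g$ is integrable with integral $1/\mu(\gamma)$, dominated convergence gives, with $A$ restored,

$$u(x,t)=t^{-a}\Big[f(x)-\frac{A\,f(x)f'(x)}{\mu(\gamma)}\,t^{\gamma}+o(t^\gamma)\Big],\qquad\gamma=\frac{3\alpha-1}2.$$

By (21), the equation conserves the $L^2$ norm between the two weighted endpoint values, although it is nonlocal in time.

The solitary waves suggested in [3] do exist, for every $\alpha$, once the whole time axis is used. For $cB>0$ they are

$$u=\frac{2Bk^2}A\,\Phi_\alpha\big(k(x-ct)\big),\qquad k=\Big(\frac{|c|^\alpha\sin(\pi\alpha/2)}{|B|}\Big)^{1/(3-\alpha)}.$$

Their amplitude is proportional to $|c|^{2\alpha/(3-\alpha)}$ and their width to $|c|^{-\alpha/(3-\alpha)}$. By (24), the hump is accompanied by algebraic tails of the opposite sign, and the total mass is zero. No solitary wave has a $\operatorname{sech}^2$ shape when $\alpha<1$, but the KdV soliton of amplitude $3c/A$ is recovered as $\alpha\to1$.

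Three questions are not settled here: existence on a finite interval for $1/3<\alpha\le3/7$, existence for large data on long intervals, and the uniqueness and stability of $\Phi_\alpha$.
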